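\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[2]{\|#2\|_{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle_H}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\Hd}[1]{\dot{H}^{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of nodal superconvergence]{A short proof of nodal
superconvergence for a weak space-time discretization of parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{space-time, superconvergence, Petrov--Galerkin, error estimate,
Pad\'e approximation}
\subjclass[2020]{65M15, 65M60}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Larsson and Molteni that the weak
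space-time discretization of a parabolic problem, with trial functions of
degree $q$ in time, converges with order $2(q+1)$ at the temporal nodes.
The error equation is tested, on a single time step, with one explicit
polynomial. This removes the interior part of the numerical solution and leaves
an inequality between consecutive nodal errors. The resulting estimate implies
the original one, is local in the step sizes, and has the best possible
constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the accuracy, at the points of the temporal mesh, of a
Petrov--Galerkin method for the parabolic problem
\begin{equation}\label{eq:strong}
\begin{aligned}
&\dot u(t)+Au(t)=f(t),\quad t\in(0,T],\\
&u(0)=u_0,
\end{aligned}
\end{equation}
where $A$ is self-adjoint and positive definite. The method is due to Larsson
and Molteni \cite{LM}. It puts the time derivative on the test function, and it
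computes a discontinuous piecewise polynomial $U_1$ of degree $q$ together with
separate nodal values $U_2^n$. The main theorem of that paper,
\cite[Theorem~21]{LM}, states that the nodal values of the temporally
semidiscrete scheme converge with order $2(q+1)$, twice the order of $U_1$.

In \cite{LM}, the theorem is reached in several stages. An inf-sup condition in
a mesh-dependent norm leads to a substitute for quasi-optimality. This is
shifted to stronger spatial norms and combined with interpolation estimates,
which gives order $q+1$. The order is then doubled by solving the adjoint
problem and interpolating its solution, as is done for the discontinuous
Galerkin method in \cite[Theorem~12.3]{Thomee}.

Similar results are known for the closely related continuous Galerkin method,
in which the trial and test spaces change places. They go back to \cite{Hulme}
for ordinary differential equations and to \cite{AM} for the heat equation; see
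also \cite{AMN}. In \cite[Theorem~2.2]{CL}, Chen and Liu simplify the argument
of \cite{AM} for finite-dimensional dissipative systems, which need not be
symmetric. Theirs is the shortest proof of this kind known to us. It adds a
recursively defined family of correction functions to an interpolant, shows by
induction that they vanish at the nodes, and concludes by means of a stability
lemma and an interpolation estimate.

Both the duality argument and the correction argument compare the numerical
solution with an auxiliary approximation of $u$ on the whole time interval. We
show that, for the scheme of \cite{LM}, no such comparison is needed. On each
step one can write down a test function $X$ for which $-\dot X+AX$ is a
derivative of order $q+1$ of a polynomial that vanishes to order $q+1$ at both
endpoints. Integration by parts then annihilates $U_1$ and produces the full
order $2(q+1)$ at once. The stability that is needed can be read off from the
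two endpoint values of $X$. The whole argument consists of
Lemma~\ref{lemma:test} and the Cauchy--Schwarz inequality. It uses no inf-sup
condition, no interpolant, no regularity of an adjoint problem, and no
preliminary error estimate.

The algebra behind the test function is classical. Telescoping sums of
derivatives of a polynomial were used by Hermite \cite{Hermite} to approximate
the exponential function. They underlie the expansion formula of Darboux
\cite{Darboux} and the $C$-polynomials of N{\o}rsett \cite{Norsett}. The
endpoint values of our test function are given by the numerator and denominator
of the diagonal Pad\'e approximant. The connection of this approximant with
Galerkin time stepping is well known \cite{Hulme,CL}, and so is its
dissipativity; general energy identities are proved in \cite{SWW}. In
\cite{MPD}, nodal and interior unknowns are decoupled by means of exponential
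test functions that solve the adjoint equation exactly. Our contribution is to
observe that Hermite's sum does the same within the polynomial test space of
\cite{LM}, and that this alone proves the superconvergence theorem in a sharp
form.

Section~\ref{sec:abstract} fixes the setting and contains the standard
regularity bound that is used to express the result in terms of the data.
Section~\ref{sec:discrete} describes the scheme and the test function, and
verifies that the scheme is well defined. The superconvergence theorem is proved
in Section~\ref{sec:error}, and Section~\ref{sec:final} comments on its scope.

\section{The abstract problem}\label{sec:abstract}

\subsection{The framework}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of real
separable Hilbert spaces, and let $\dual{\cdot}{\cdot}$ be the pairing between
$V$ and $V^*$. The operator $A$ is defined by a symmetric, bounded, and coercive
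bilinear form $a(\cdot,\cdot)$ on $V$. It is thus self-adjoint and positive
definite in $H$, and functions of $A$ are given by the spectral theorem. For
$\gamma\in\bR$ we use the usual spaces $\Hd{\gamma}$ with norms
$\norm{\Hd{\gamma}}{v}=\norm{H}{A^{\gamma/2}v}$. Up to equivalence of norms,
$\Hd{1}=V$ and $\Hd{-1}=V^*$.

We assume throughout that $u_0\in H$ and $f\in L^2((0,T);H)$. It is classical
\cite[Chapter~XVIII]{DL} that \eqref{eq:strong} then has a unique solution
\begin{equation*}
u\in L^2((0,T);V)\cap H^1((0,T);V^*)\subset C([0,T];H).
\end{equation*}
For such data, the two components $u_1$ and $u_2$ of the weak solution in
\cite{LM} are both equal to $u$. A superscript in parentheses always denotes a
weak derivative with respect to time.

\subsection{Further regularity}
If $f^{(q)}\in L^2((0,T);H)$ for an integer $q\ge0$, then $f\in H^q((0,T);H)$,
and we may define
\begin{equation*}
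u_{q,0}:=(-A)^qu_0+\sum_{j=0}^{q-1}(-A)^jf^{(q-1-j)}(0)\in\Hd{-2q}.
\end{equation*}

\begin{lemma}\label{lemma:regularity}
Let $\gamma\ge0$. If $f^{(q)}\in L^2((0,T);\Hd{\gamma})$ and
$u_{q,0}\in\Hd{\gamma+1}$, then
\begin{equation*}
\norm{L^2((0,T);\Hd{\gamma})}{u^{(q+1)}}^2
\le\norm{L^2((0,T);\Hd{\gamma})}{f^{(q)}}^2+\norm{\Hd{\gamma+1}}{u_{q,0}}^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $E_m$ be the spectral projection of $A$ for the interval $[0,m]$. Since $A$
is bounded on the range of $E_m$, the equation for $E_mu$ can be differentiated
$q$ times. Hence $z=(E_mu)^{(q)}$ satisfies $\dot z+Az=E_mf^{(q)}$ and
$z(0)=E_mu_{q,0}$, so that
\begin{equation*}
\norm{\Hd{\gamma}}{\dot z}^2+\frac{\dd}{\dd t}\norm{\Hd{\gamma+1}}{z}^2
\le\norm{\Hd{\gamma}}{\dot z+Az}^2\le\norm{\Hd{\gamma}}{f^{(q)}}^2 .
\end{equation*}
Integration over $(0,T)$ gives the stated bound for $(E_mu)^{(q+1)}$. As
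$m\to\infty$ we have $E_mu\to u$ in $L^2((0,T);H)$, and the bound passes to
$u^{(q+1)}$ by weak compactness.
\end{proof}

\section{Temporal semidiscretization}\label{sec:discrete}

\subsection{The scheme}
Let $0=t_0<\dots<t_N=T$ be an arbitrary partition, with $I_i=[t_i,t_{i+1}]$,
$k_i=t_{i+1}-t_i$, and $k=\max_ik_i$. We fix $q\ge0$ and abbreviate
\begin{equation*}
r:=q+1.
\end{equation*}
Let $\bP^m(I_i;V)$ be the space of $V$-valued polynomials on $I_i$ of degree at
most $m$.

In its split form, the semidiscrete scheme of \cite{LM} starts from
$U_2^0=u_0$. For $i=0,\dots,N-1$, it determines $U_1|_{I_i}\in\bP^q(I_i;V)$ and
$U_2^{i+1}\in H$ by requiring that
\begin{equation}\label{eq:scheme}
\begin{aligned}
&\int_{I_i}\dual{U_1}{-\dot X+AX}\,\dd t+\inner{U_2^{i+1}}{X(t_{i+1})}\\
&\qquad=\int_{I_i}\inner{f}{X}\,\dd t+\inner{U_2^i}{X(t_i)},
\qquad\forall X\in\bP^{r}(I_i;V).
\end{aligned}
\end{equation}
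By integration by parts, the same equation holds with $u$, $u(t_i)$,
$u(t_{i+1})$ in place of $U_1$, $U_2^i$, $U_2^{i+1}$. The nodal errors
$e_i:=u(t_i)-U_2^i$ therefore satisfy $e_0=0$ and
\begin{equation}\label{eq:error}
\inner{e_{i+1}}{X(t_{i+1})}
=\inner{e_i}{X(t_i)}-\int_{I_i}\dual{u-U_1}{-\dot X+AX}\,\dd t
\end{equation}
for all $X\in\bP^r(I_i;V)$.

\subsection{An explicit test function}
We fix a step $I_i$ and define, for $v\in\Hd{2r+1}$,
\begin{equation}\label{eq:test}
w(t):=\frac{(t-t_i)^r(t-t_{i+1})^r}{(2r)!},\qquad
X_v(t):=\sum_{j=0}^{r}w^{(2r-j)}(t)\,A^jv .
\end{equation}
The polynomial $w^{(2r-j)}$ has degree $j$, so that $X_v\in\bP^r(I_i;V)$. For
$q=0$ we simply have $X_v(t)=v+\big(t-\frac12(t_i+t_{i+1})\big)Av$.

\begin{lemma}\label{lemma:test}
If $y,y^{(r)}\in L^2(I_i;V)$, then
\begin{equation}\label{eq:interior}
\int_{I_i}\dual{y}{-\dot X_v+AX_v}\,\dd t
=(-1)^r\int_{I_i}w\,\dual{y^{(r)}}{A^{r+1}v}\,\dd t .
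\end{equation}
Moreover, $v\mapsto X_v(t_{i+1})$ is a bijection from $\Hd{2r+1}$ onto $V$, and
\begin{equation}\label{eq:endpoints}
\norm{H}{X_v(t_i)}^2+2k_i\norm{\Hd{1}}{v}^2\le\norm{H}{X_v(t_{i+1})}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $w^{(2r+1)}=0$, the sum for $-\dot X_v+AX_v$ telescopes to
$w^{(r)}A^{r+1}v$. The functions $w,\dots,w^{(r-1)}$ vanish at both ends of
$I_i$, and so $r$ integrations by parts give \eqref{eq:interior}.

For the endpoint values we differentiate
\begin{equation*}
w(t_{i+1}+s)=w(t_i-s)=\frac{s^r(s+k_i)^r}{(2r)!}
\end{equation*}
at $s=0$. This shows that $X_v(t_{i+1})=p(A)v$ and $X_v(t_i)=p(-A)v$, where
\begin{equation*}
p(\lambda):=\sum_{j=0}^r\binom{r}{j}\frac{(2r-j)!}{(2r)!}(k_i\lambda)^j
=1+\frac{k_i\lambda}{2}+\cdots .
\end{equation*}
The polynomial $p$ has degree $r$ and positive coefficients. Hence $p(A)$ maps
$\Hd{2r+1}$ bijectively onto $\Hd{1}$, and for $\lambda\ge0$ we have
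\begin{equation*}
p(\lambda)^2-p(-\lambda)^2
=\big(p(\lambda)+p(-\lambda)\big)\big(p(\lambda)-p(-\lambda)\big)
\ge2\cdot k_i\lambda .
\end{equation*}
By the spectral theorem, this is \eqref{eq:endpoints}.
\end{proof}

\subsection{Existence and uniqueness}
The error estimate will be proved for any solution of \eqref{eq:scheme}, and its
proof does not use this subsection. For completeness, we show that the same test
function also settles solvability.

\begin{lemma}\label{lemma:existence}
For every $U_2^i\in H$, problem \eqref{eq:scheme} has a unique solution.
\end{lemma}

\begin{proof}
Let $G(X)$ be the right-hand side of \eqref{eq:scheme}. The coefficient of $t^r$
in $X_v$ is $A^rv/r!$, which ranges over $V$. Every test function is therefore a
sum $X_v+Y$ with $Y\in\bP^q(I_i;V)$. By \eqref{eq:interior} and $U_1^{(r)}=0$,
problem \eqref{eq:scheme} is equivalent to
\begin{alignat*}{2}
\inner{U_2^{i+1}}{p(A)v}&=G(X_v),&\quad&\forall v\in\Hd{2r+1},\\
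\int_{I_i}a(U_1,Y-A^{-1}\dot Y)\,\dd t
&=G(Y)-\inner{U_2^{i+1}}{Y(t_{i+1})},&&\forall Y\in\bP^q(I_i;V).
\end{alignat*}
We have $|G(X_v)|\le C\sum_{j=0}^r\norm{H}{A^jv}\le C'\norm{H}{p(A)v}$, with
constants independent of $v$, and the elements $p(A)v$ are dense in $H$. By the
Riesz representation theorem, the first equation has a unique solution
$U_2^{i+1}\in H$. The operator $A^{-1}\frac{\dd}{\dd t}$ is bounded and
nilpotent on $\bP^q(I_i;V)$, so that $Y\mapsto Y-A^{-1}\dot Y$ is an isomorphism
of this space. The Riesz theorem, now for the inner product
$\int_{I_i}a(\cdot,\cdot)\,\dd t$, gives a unique solution $U_1$ of the second
equation.
\end{proof}

\begin{remark}
Summing \eqref{eq:scheme} over $i<n$ gives the unsplit problem of \cite{LM} on
$(0,t_n)$:
\begin{equation*}
\int_0^{t_n}\dual{U_1}{-\dot X+AX}\,\dd t+\inner{U_2^n}{X(t_n)}
=\int_0^{t_n}\inner{f}{X}\,\dd t+\inner{u_0}{X(0)}
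\end{equation*}
for all continuous $V$-valued piecewise polynomials $X$ of degree at most $r$.
This problem has no other solution. Indeed, let $\phi\in V$ and let $Z$ be a
$V$-valued piecewise polynomial of degree at most $q$. On each step, solve
$Y-A^{-1}\dot Y=Z$ and put $X=Y+X_v$, choosing the elements $v$ from right to
left so that $X(t_n)=\phi$ and $X$ is continuous. The left-hand side becomes
$\int_0^{t_n}a(U_1,Z)\,\dd t+\inner{U_2^n}{\phi}$, and these numbers determine
$U_1$ and $U_2^n$.
\end{remark}

\section{A priori error estimates}\label{sec:error}

\subsection{Pointwise superconvergence of order $2(q+1)$}
We come to the main result. Its constant is
\begin{equation*}
C_q:=\frac{1}{\sqrt{2\,(4q+5)!}} .
\end{equation*}

\begin{theorem}\label{thm:main}
If $u^{(q+1)}\in L^2(I_i;\Hd{2q+3})$ for every $i$, then
\begin{equation}\label{eq:local}
\max_{n=1,\dots,N}\norm{H}{u(t_n)-U_2^n}
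\le C_q\Big[\sum_{i=0}^{N-1}k_i^{4(q+1)}
\norm{L^2(I_i;\Hd{2q+3})}{u^{(q+1)}}^2\Big]^{\frac12}.
\end{equation}
In particular, if $f^{(q)}\in L^2((0,T);\Hd{2q+3})$ and $u_{q,0}\in\Hd{2q+4}$,
then
\begin{equation}\label{eq:data}
\begin{aligned}
&\max_{n=1,\dots,N}\norm{H}{u(t_n)-U_2^n}\\
&\qquad\le C_q\,k^{2(q+1)}\Big(\norm{L^2((0,T);\Hd{2q+3})}{f^{(q)}}
+\norm{\Hd{2q+4}}{u_{q,0}}\Big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
We take $X=X_v$ in \eqref{eq:error} and apply \eqref{eq:interior} to $y=u-U_1$.
Since $U_1^{(r)}=0$ on $I_i$, we obtain
\begin{equation}\label{eq:recursion}
\inner{e_{i+1}}{X_v(t_{i+1})}=\inner{e_i}{X_v(t_i)}
-(-1)^r\int_{I_i}w\,\inner{A^{r+\frac12}u^{(r)}}{A^{\frac12}v}\,\dd t .
\end{equation}
Euler's beta integral gives $\int_{I_i}w^2\,\dd t=k_i^{4r+1}/(4r+1)!$. The last
term in \eqref{eq:recursion} is thus bounded in modulus by
$\delta_i\sqrt{2k_i}\,\norm{\Hd{1}}{v}$, where
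\begin{equation*}
\delta_i:=C_q\,k_i^{2r}\norm{L^2(I_i;\Hd{2r+1})}{u^{(r)}} .
\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:endpoints} now yield
\begin{align*}
|\inner{e_{i+1}}{X_v(t_{i+1})}|
&\le\norm{H}{e_i}\norm{H}{X_v(t_i)}+\delta_i\sqrt{2k_i}\,\norm{\Hd{1}}{v}\\
&\le\big(\norm{H}{e_i}^2+\delta_i^2\big)^{\frac12}\norm{H}{X_v(t_{i+1})}.
\end{align*}
Here $X_v(t_{i+1})$ ranges over $V$, which is dense in $H$. Therefore
\begin{equation*}
\norm{H}{e_{i+1}}^2\le\norm{H}{e_i}^2+\delta_i^2 .
\end{equation*}
Since $e_0=0$, summation gives \eqref{eq:local}. Finally, \eqref{eq:data}
follows from $k_i\le k$ and Lemma~\ref{lemma:regularity} with $\gamma=2q+3$.
\end{proof}

\subsection{Comparison and sharpness}

\begin{remark}
The statement of \cite[Theorem~21]{LM} consists of two bounds for the maximal
nodal error, for sufficiently smooth data and with an unspecified constant $C$.
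The second is \eqref{eq:data}. The first is
\begin{equation*}
Ck^{q+1}\Big[\sum_{i=0}^{N-1}k_i^{2(q+1)}\Big(
\norm{L^2(I_i;\Hd{2q+5})}{u^{(q)}}^2
+\norm{L^2(I_i;\Hd{2q+3})}{u^{(q+1)}}^2\Big)\Big]^{\frac12},
\end{equation*}
and it follows from \eqref{eq:local} because
$k_i^{4(q+1)}\le k^{2(q+1)}k_i^{2(q+1)}$. Thus Theorem~\ref{thm:main} contains
the original theorem. It also shows that the term with $u^{(q)}$ can be omitted,
and that the maximal step size can be replaced by the local one.
\end{remark}

\begin{remark}
No constant smaller than $C_q$ makes \eqref{eq:local} true for all $T$ and all
partitions. To see this, let $V=H=\bR$, $A=1$, and $k_i=k$. Choose
$u\in H^r(0,T)$ such that $u^{(r)}$ is, on each step, a multiple of the
corresponding polynomial $w$, and put $f=\dot u+u$. Then \eqref{eq:recursion}
becomes
\begin{equation*}
p(1)e_{i+1}=p(-1)e_i+\sqrt{2k}\,d_i,\qquad |d_i|=\delta_i,
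\end{equation*}
where the real numbers $d_i$ can be prescribed freely. With
$\rho=p(-1)/p(1)\in(-1,1)$ and $d_i=\rho^{N-1-i}$ we find
\begin{equation*}
\frac{e_N^2}{\sum_{i=0}^{N-1}\delta_i^2}
=\frac{2k\,(1-\rho^{2N})}{p(1)^2-p(-1)^2}.
\end{equation*}
The last denominator is $2k+O(k^3)$. Hence the quotient tends to $1$ if we let
first $N\to\infty$ and then $k\to0$.
\end{remark}

\section{Final remarks}\label{sec:final}

The identity \eqref{eq:recursion} explains the doubling of the order. The
exact solution enters the nodal error only through an integral against $w$, a
polynomial of size $k_i^{2(q+1)}$, and the price is the factor $A^{q+1}$ that
accounts for the additional spatial regularity. The test function
\eqref{eq:test} is available because $A$ does not depend on time, and our proof
of \eqref{eq:endpoints} uses the symmetry of $A$. Both are assumptions of
\cite{LM} as well. Like the original theorem, Theorem~\ref{thm:main} concerns
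the nodal values of the temporally semidiscrete scheme. For the error in $U_1$
and for the effect of spatial discretization we refer to the quasi-optimality
theory of \cite{LM}.

\end{document}
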